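# HEEGAARD SPLITTING AND TOPOLOGICAL MODULI OF NONCOMMUTATIVE 3-SPHERES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the $C^*$-algebra of every noncommutative 3-sphere $S^3_{\mathbf u}$ of Connes and Dubois-Violette off the walls of the moduli space. It depends only on the parity of $\mathbf u$ and on one rotation number $\eta$, and not on the modulus of the elliptic curve. An even sphere is obtained by gluing two truncated enveloping $C^*$-algebras of $U_q(\mathfrak{su}_2)$, $q=e^{2\pi i\eta}$, along a noncommutative torus. An odd sphere is the twist of an even one by an involution. No arithmetic condition on $\eta$ is needed. For even spheres we deduce the kernel of the ramified covering by the noncommutative nilmanifold and its image on each torus, we compute the $K$-theory, and we show that $\eta$ is a complete isomorphism invariant.

## 1. Introduction

The noncommutative 3-spheres $S^3_{\mathbf u}$ of [2] form a three-parameter family, defined by $K$-theoretic conditions on a $2\times2$ unitary matrix. For generic $\mathbf u$, Connes and Dubois-Violette constructed in [3], with detailed proofs in [4], a homomorphism $\theta$ from the coordinate algebra to a twisted cross-product of an elliptic curve. In the even case the target is a noncommutative nilmanifold, fibred in noncommutative tori $A_\eta$. Their computation of the Jacobian shows that $\theta$ behaves as a covering with four ramification points. These results bound the norm of $C^*(S^3_{\mathbf u})$ from below, but they do not identify this algebra.

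We identify it here, for all $\mathbf u$ off the walls. The building block is the $C^*$-algebra $\mathcal B$ generated by a unitary $K$, an element $E$ and a central self-adjoint element $c\le c_0$, where $c_0>2$ is arbitrary, with
$$EK=qKE,\qquad EE^*=c+qK^2+\bar qK^{-2},\qquad E^*E=c+\bar qK^2+qK^{-2}. \tag{1.1}$$
These are the relations of $U_q(\mathfrak{su}_2)$ at $|q|=1$, and $c$ is the Casimir element. The algebra $\mathcal B$ is a noncommutative solid torus with boundary $A_\eta$ at $c=c_0$. Our main result (Theorem 3) is that an even sphere is two copies of $\mathcal B$, glued by exchanging meridian and longitude, and that an odd sphere is an explicit twist of this algebra. The elliptic curve has disappeared from the answer.

For even spheres this has three consequences.

1) The covering is described exactly (Theorem 13). It is onto on each unramified torus, its image on the four ramified tori is an orbit-breaking subalgebra, and it misses precisely the regions $c<2$.

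2) The group $K_1$ vanishes, and $K_0$ is free, of a rank read off from the continued fraction of $2\eta$ (Theorem 14).

3) Two even spheres have isomorphic $C^*$-algebras if and only if their rotation numbers are equal (Theorem 15).

We do not treat the walls, where the curve degenerates, and we do not determine the isomorphisms that involve odd spheres beyond those given by Theorem 3.

The proof cuts the sphere in two along a level of the second central element. In each half we construct a unitary and a ladder operator which present the even part as a cross-product independent of the modulus (Section 5). The odd part is then recovered by a rigidity lemma for finite group actions (Section 6), and the gluing map is computed by degenerating the curve (Section 7).

Several ingredients are borrowed. The $L$-matrix, the difference operators and the degeneration to $U_q$ are due to Sklyanin [15]. The factorised parametrisation of the generators is due to Rains [12], and Rosengren [14] found the associated generalised eigenvalue problem and tridiagonal action in finite-dimensional representations. Section 5 carries these ideas into the universal $C^*$-algebra. The twist relating odd and even spheres is from [4]. Gluing noncommutative solid tori goes back to Matsumoto [9], orbit-breaking subalgebras to Putnam [11], and the use of partial cross-products for such envelopes is as in [5]. The rigidity lemma combines averaging, as in [10], with a flow-invariance argument, as in [1]. Independence of the deformation parameter is known for compact quantum groups by other methods [8].

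## 2. The Regular Spheres and their Rotation Number

The $*$-algebra $C_{\rm alg}(\mathbb R^4_{\mathbf u})$ has self-adjoint generators $x^0,\dots,x^3$ and, for each cyclic permutation $(k,\ell,m)$ of $(1,2,3)$, the relations
$$\cos\varphi_k\,[x^0,x^k]=i\sin(\varphi_\ell-\varphi_m)\,[x^\ell,x^m]_+,\qquad \cos(\varphi_\ell-\varphi_m)\,[x^\ell,x^m]=-i\sin\varphi_k\,[x^0,x^k]_+ . \tag{2.1}$$
The element $r^2=\sum(x^\mu)^2$ is central. Together with $r^2=1$, these relations say that $U=x^0+i\sum e^{i\varphi_k}\sigma_kx^k$ is unitary, and they define $C^*(S^3_{\mathbf u})$. This algebra depends only on the four points $u_\mu=e^{2i\varphi_\mu}$, with $\varphi_0=0$, up to order and a common rotation [3, §2].

We call $\mathbf u$ *regular* if no two of these points are equal or opposite. A regular $\mathbf u$ is *even* if the points lie in an open half circle, and *odd* otherwise. In the even case we may assume $0<\varphi_1<\varphi_2<\varphi_3<\pi/2$. The numbers $s_k=1+\tan\varphi_\ell\tan\varphi_m$, whose signs give the parity in [3], then satisfy $s_1>s_2>s_3>0$. Define a modulus $\mathsf k$, with complete elliptic integrals $\mathsf K,\mathsf K'$, and the *rotation number* $\eta\in(0,\frac12)$ by
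$$\mathsf k^2=\frac{s_1(s_2-s_3)}{s_2(s_1-s_3)},\qquad {\rm cn}^2(2\mathsf K\eta)=\frac{s_3}{s_1}. \tag{2.2}$$
Then ${\rm dn}^2(2\mathsf K\eta)=s_3/s_2$. Every pair $(\mathsf k,\eta)\in(0,1)\times(0,\frac12)$ occurs.

A regular $\mathbf u$ consists of four diameters, each with a chosen end. Moving the origin past a diameter changes the pattern of ends by $(\epsilon_0,\epsilon_1,\epsilon_2,\epsilon_3)\mapsto(\epsilon_1,\epsilon_2,\epsilon_3,-\epsilon_0)$. There are two orbits, both free, those of $(+,+,+,+)$ and $(+,-,-,+)$. Hence each odd $\mathbf u$ comes from a unique even one by changing the signs of $u_1,u_2$. We give it the same rotation number.

Put $\tau=i\mathsf K'/\mathsf K$, $p=e^{\pi i\tau}$ and $q=e^{2\pi i\eta}$. Let $\vartheta_a$ be Jacobi's functions for the lattice $\mathbb Z+\tau\mathbb Z$, and write $[x]=\vartheta_1(x)$, $[x\pm y]=[x+y][x-y]$. Set
$$\psi_j(x)=\sum_{n\equiv j\ (2)}p^{n^2/2}e^{2\pi inx},\qquad \chi_k(x)=\sum_{n\equiv k\ (4)}p^{n^2/4}e^{2\pi inx}.$$
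We use the classical identities
$$[x\pm y]=\psi_0(x)\psi_1(y)-\psi_1(x)\psi_0(y),\qquad \vartheta_4(x+y)\vartheta_4(x-y)=\psi_0(x)\psi_0(y)-\psi_1(x)\psi_1(y), \tag{2.3}$$
$$\psi_{1-j}(\tfrac\tau4+\xi)=e^{-2\pi i\xi}\,\psi_j(\tfrac\tau4-\xi). \tag{2.4}$$
The even elliptic function $h=\psi_1/\psi_0$ has order two. It maps each circle $\pm\frac\tau4+\mathbb R/\mathbb Z$ diffeomorphically onto the unit circle, so $|h|\ne1$ elsewhere on the curve.

Let $V$ be the span of the functions $\chi_k(w)$, with the antilinear involution $\chi_k^*=\chi_{k+2}$. Define linear maps $\nu(\chi_k)=\chi_{k+1}$, $\kappa=\nu^2$ and $\alpha=-1$. Let $L_x\in M_2(V)$ have entries $L_x^{ij}(w)=\psi_i(w+x)\psi_j(w-x)$, $i,j\in\{0,1\}$. With $E=\chi_0$, $K=p^{1/4}\chi_1$ and $\tilde\chi=p^{-1/4}\chi_1$, multiplication of the series gives
$$L_x=\begin{pmatrix}\chi_0(x)E+\chi_2(x)E^*&\tilde\chi(-x)K+\tilde\chi(x)K^*\\ \tilde\chi(x)K+\tilde\chi(-x)K^*&\chi_2(x)E+\chi_0(x)E^*\end{pmatrix}. \tag{2.5}$$
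Writing $\mathsf T$ for the transpose and $\dagger$ for the adjoint matrix, we have
$$L_{-x}=L_x^{\mathsf T},\qquad L_x^\dagger=\sigma_1L_{\bar x}\sigma_1,\qquad L_{x+1/2}=\sigma_3L_x\sigma_3,\qquad \kappa(L_x)=\sigma_1L_x\sigma_1 . \tag{2.6}$$

Let $\omega=i\sigma_2$, and let $\mathcal I\subset V\otimes V$ be spanned by the entries of all the matrices $L_x\omega L_{x+\eta}^{\mathsf T}$. The *symbol* of $Y\otimes Y'$ is the function $Y(w)Y'(w+\eta)$. It vanishes on $\mathcal I$, because the factors contracted by $\omega$ then have the same argument.

**Lemma 1.** *Let $\mathbf u$ be even.*

*(i) After a real rescaling of the $x^\mu$, the algebra $C_{\rm alg}(\mathbb R^4_{\mathbf u})$ is generated by $V$, subject to the condition that each $L_x\omega L_{x+\eta}^{\mathsf T}$ be a multiple of $\omega$:*
$$L_x\,\omega\,L_{x+\eta}^{\mathsf T}=Q(2x+\eta)\,\omega . \tag{2.7}$$
*The map $\nu$ is an automorphism, $\kappa$ changes the signs of $x^1,x^2$, and $\dim\mathcal I=8$.*

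*(ii) One has $Q(X)=\psi_0(X)Q_1-\psi_1(X)Q_0$, where $Q_0,Q_1$ are central, self-adjoint and exchanged by $\nu$. The form $Q_0+Q_1$ is positive definite, and $r^2$ is a linear combination of $Q_0,Q_1$.*

**Proof.** In the self-adjoint basis $S_1=-i(\chi_1-\chi_3)$, $S_2=\chi_1+\chi_3$, $S_3=\chi_0+\chi_2$, $S_4=-i(\chi_0-\chi_2)$,
$$2L_{X/2}=\vartheta_3(X)S_3+\vartheta_2(X)S_2\sigma_1+i\vartheta_1(X)S_1\sigma_2+i\vartheta_4(X)S_4\sigma_3 .$$
The coefficient of each $\sigma_k$ in $L_x\omega L^{\mathsf T}_{x+\eta}\omega^{-1}$ is a theta function of order two in $X=2x+\eta$, so it yields at most two relations. Evaluate at $X=0,\frac12,\frac\tau2$. With $(y^0,y^1,y^2,y^3)=(S_2,S_1,S_4,S_3)$ and $t_a=\vartheta_a(\eta)$, we obtain
$$[y^\ell,y^m]=i\rho_k[y^0,y^k]_+,\qquad [y^0,y^k]=(-1)^{k+1}i\rho_k[y^\ell,y^m]_+,$$
$$\rho_1=\frac{t_1t_2}{t_3t_4}=\frac{\mathsf k\,{\rm sn}\,{\rm cn}}{\rm dn},\qquad \rho_2=\frac{t_1t_3}{t_2t_4}=\frac{\rm sn\,dn}{\rm cn},\qquad \rho_3=\frac{t_1t_4}{t_2t_3}=\frac{\mathsf k'\,{\rm sn}}{\rm cn\,dn},$$
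the elliptic functions being taken at $2\mathsf K\eta$.

In (2.1) the three constants $-\sin\varphi_k/\cos(\varphi_\ell-\varphi_m)$ have the same sign, so a real rescaling turns them into the $\rho_k$. The product of the two constants with index $k$ is invariant under rescaling. It equals $(s_\ell-s_m)/s_k$, which is $(-1)^{k+1}\rho_k^2$ by (2.2). The two presentations therefore agree. They are preserved by $\nu:(S_1,S_2,S_3,S_4)\mapsto(-S_4,S_3,S_2,S_1)$.

By (2.3) and its translates by $\frac12$, the scalar coefficient has the stated form, with
$$4Q_0=\psi_0(\eta)(S_1^2+S_2^2)+\psi_1(\eta)(S_4^2-S_3^2),\qquad 4Q_1=\psi_0(\eta)(S_3^2+S_4^2)+\psi_1(\eta)(S_1^2-S_2^2).$$
So $\dim\mathcal I=6+2$, and $Q_0+Q_1$ is positive definite because $\psi_0(\eta)>|\psi_1(\eta)|$. Relation (2.7) at $-x-\eta$ reads $L_{x+\eta}^{\mathsf T}\omega L_x=Q(2x+\eta)\omega$. Centrality follows by associativity.

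Finally, the symbol $f$ of a central quadratic element satisfies $f(w)Y(w+2\eta)=Y(w)f(w+\eta)$ for all $Y\in V$, so $f=0$. The symbols of the four $S_a^2$ span a space of dimension two. Hence the diagonal forms with zero symbol, among them $r^2$, are the combinations of $Q_0,Q_1$. $\square$

For $x=\frac14-\frac\eta2$ the entries of $L_x$ form a basis of $V$, and (2.6), (2.7) give
$$\sum_{i,j}L_x^{ij}(L_x^{ij})^*=2\,Q(\tfrac12). \tag{2.8}$$

## 3. The Noncommutative Solid Torus

Let $A_\eta$ be the universal $C^*$-algebra of two unitaries with $TZ=qZT$, and let $\mathcal B$ be the universal $C^*$-algebra of (1.1). Both carry the commuting involutions
$$\alpha:(K,E;Z,T)\mapsto(-K,-E;-Z,-T),\qquad \kappa:(K,E;Z,T)\mapsto(K^*,E^*;Z^*,T^*).$$
We call a map *equivariant* if it commutes with $\alpha$ and $\kappa$.

Put $m(c,\lambda)=c+2\,{\rm Re}(\bar q\lambda^2)$, so that $E^*E=m(c,K)$ and $EE^*=m(c,qK)$. In $[-2,c_0]\times\mathbb T$, join $(c,\lambda)$ to $(c,\bar q\lambda)$ by an edge when $m(c,\lambda)>0$. A *string* is a connected component of this graph on which $m(c,\lambda)\geq0$ and $m(c,q\lambda)\ge0$. Let $\Sigma$ be the union of the strings. Let $\Sigma^0\subset\Sigma$ be the closed annulus of points whose whole rotation orbit satisfies $m\ge0$.

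Let $\mathcal N$ be the set of integer pairs $(j,n)$ with $n\ge1$ and $0<|2n\eta-j|<1$, such that none of $2\eta,4\eta,\dots,2(n-1)\eta$ lies modulo $1$ in the closed interval between $0$ and $2n\eta-j$. These are the best one-sided approximations of $2\eta$. By the subtractive Euclidean algorithm, their number $d\le\infty$ is the sum of the partial quotients of $2\eta$.

**Lemma 2.** *(i) $\mathcal B$ is the partial cross-product of $C(\Sigma)$ by the rotation, restricted to $\{m>0\}$.*

*(ii) The set $\Sigma\setminus\Sigma^0$ is discrete. The corresponding ideal $\mathcal J$ is a direct sum of $2(d-2)$ matrix algebras.*

*(iii) For $2\le c\le c_0$, the equivariant map $\partial_c:K\mapsto Z,\ E\mapsto T\,m(c,Z)^{1/2}$ is faithful on the fibre of $\mathcal B$ at $c$. These maps identify the ideal $\{c>2\}$ with $C_0((2,c_0],A_\eta)$.*

**Proof.** Since $Ef(c,K)E^*=f(c,qK)\,m(c,qK)$, and similarly for $E^*$, the joint spectrum of $(c,K)$ is a union of strings. Each string carries a representation by a weighted shift, so this spectrum is $\Sigma$. The circle action which rescales $E$ has fixed algebra $C(\Sigma)$. The natural surjection onto the partial cross-product [6] intertwines the circle actions and is injective on $C(\Sigma)$, so it is an isomorphism. The same argument proves (iii).

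For $c<2$, write $c=2\cos\pi\delta$ with $0<\delta\le1$, and $\bar q\lambda^2=-e^{-2\pi i\xi}$. The rotation becomes $\xi\mapsto\xi+2\eta$, and $m<0$ exactly on the arc $|\xi|<\delta/2$. A string outside $\Sigma^0$ is finite and is bounded by two zeros of $m$. These are different ends of the arc, since otherwise the string would run through a full period of $\xi$. If the string has $n$ vertices, this means $\delta=|2n\eta-j|$ with $(j,n)\in\mathcal N$.

Conversely, each pair in $\mathcal N$ gives two strings, exchanged by $\lambda\mapsto-\lambda$. They lie in $\Sigma^0$ only if $2\eta=M/N$ in lowest terms and $\delta=1/N$, which happens for exactly two pairs. The values of $\delta$ can accumulate only at $0$. This proves (ii). $\square$

Put $\partial=\partial_{c_0}$, and let $\Phi$ be the equivariant automorphism of $A_\eta$ given by $\Phi(Z)=T^*$, $\Phi(T)=Z$. Define
$$\mathcal S_\eta=\{(b,b')\in\mathcal B\oplus\mathcal B\mid \partial b=\Phi(\partial b')\}. \tag{3.1}$$
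By (iii) it does not depend on $c_0$. It splits under $\alpha$ into even and odd parts. If $W$ is the self-adjoint unitary implementing $\kappa$, put
$$\mathcal S_\eta^-=\mathcal S_\eta^{\rm ev}\oplus\mathcal S_\eta^{\rm odd}\,W\ \subset\ \mathcal S_\eta\rtimes_\kappa\mathbb Z/2 .$$

**Theorem 3.** *Let $\mathbf u$ be regular, with rotation number $\eta$. Then $C^*(S^3_{\mathbf u})$ is isomorphic to $\mathcal S_\eta$ if $\mathbf u$ is even, and to $\mathcal S^-_\eta$ if $\mathbf u$ is odd.*

The proof is completed in Section 7. Until then $\mathbf u$ is even.

## 4. The Covering and the Two Halves of the Sphere

In $A_\eta$ put $\zeta=e^{2\pi iy}=TZ$, so that $Tf(y)=f(y+\eta)T$. Then $\alpha$ fixes $y$, and $\kappa$ sends $y$ to $\eta-y$. Let $\beta$ be the equivariant automorphism which fixes $\zeta$ and sends $T$ to $\zeta T$. For $v\in i\mathbb R$ and $Y\in V$, set
$$\theta_v(Y)=Y(v+y)\,\mathsf n(y)^{-1/2}\,T+T^*\,\mathsf n(y)^{-1/2}\,(\kappa Y)(v-y),\qquad \mathsf n(y)=\vartheta_4(2y+\eta)\,\vartheta_4(2y-\eta). \tag{4.1}$$

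**Lemma 4.** *This defines an equivariant $*$-homomorphism, with*
$$\theta_v(Q(X))=\vartheta_4(X+2v)\,\vartheta_4(X-2v),\qquad \theta_v\,\nu=p^{1/4}e^{2\pi iv}\,\beta\,\theta_{v+\tau/4}\ \text{ on }V. \tag{4.2}$$
*Normalised so that $r^2\mapsto1$, it is the restriction $\hat\theta_v$ of the homomorphism $\theta$ of* [3] *to the circle $v+\mathbb R/\mathbb Z$ of the curve.*

**Proof.** Compatibility with $*$, $\alpha$ and $\kappa$ is immediate. The second formula follows from $(\nu Y)(w)=p^{1/4}e^{2\pi iw}Y(w+\frac\tau4)$.

In the image of $L_x\omega L^{\mathsf T}_{x+\eta}$, the coefficients of $T^{\pm2}$ are multiples of symbols of elements of $\mathcal I$, so they vanish. Put $X=2x+\eta$, $A=v+x+y$ and $B=v+x+\eta-y$. By (2.3), the $TT^*$ and $T^*T$ terms of the entry $(i,j)$ are
$$\frac{\vartheta_4(2v-X)}{\vartheta_4(2y-\eta)}\,\psi_i(A)\psi_{1-j}(B)\qquad\text{and}\qquad-\frac{\vartheta_4(2v-X)}{\vartheta_4(2y-\eta)}\,\psi_j(A)\psi_{1-i}(B).$$
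By (2.3) again, their sum is $\omega_{ij}\,\vartheta_4(2v-X)\vartheta_4(2v+X)$.

The $TT^*$ term also shows that the hermitian norm which [3] attaches to a form $Q$ of the pencil equals $\frac12\mathsf n(y)\theta_v(Q)$ at the point $v+y$. So (4.1), once normalised, is the formula defining $\theta$. $\square$

From now on $\tau_0,p_0$ denote the values attached to $\mathbf u$, and $c_0=p_0^{1/2}+p_0^{-1/2}$. We let $p$ vary in $[0,p_0]$, and regard $V$ as the fixed space with basis $E,K,E^*,K^*$. The matrix (2.5) is analytic in $p$, also at $p=0$. For $c=2\cos2\pi G\in[-2,c_0]$, with $G$ real or in the segment $[0,\tau_0/4]$, put
$$\Delta(c,X)=p^{-1/2}[X\pm G]=(c-2\cos2\pi X)\prod_{n\ge1}(1-p^{2n})^2\prod_{\pm,\pm}\big(1-p^{2n}e^{2\pi i(\pm X\pm G)}\big). \tag{4.3}$$
Let $B_p$ be the universal $C^*$-algebra generated by $V$ and a central element $c$, with $-2\le c\le c_0$ and
$$L_x\,\omega\,L^{\mathsf T}_{x+\eta}=\Delta(c,2x+\eta)\,\omega\qquad(x\in\mathbb C). \tag{4.4}$$
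The generators are bounded by (2.8), which also holds at $p=0$. There $\chi_0=1$, $\chi_2=0$ and $\tilde\chi(x)=e^{2\pi ix}$. Comparing powers of $e^{2\pi ix}$ turns (4.4) into the eight independent relations which state that $K$ is unitary and that (1.1) holds. Thus $B_0=\mathcal B$, and $\dim\mathcal I=8$ at $p=0$ as well.

Evaluation of $(E,K,E^*,K^*)$ at $w=\pm\frac\tau4+w'$ is analytic in $p$. At $p=0$ it gives, respectively,
$$(1,\,0,\,e^{-4\pi iw'},\,e^{-2\pi iw'})\qquad\text{and}\qquad(1,\,e^{2\pi iw'},\,e^{4\pi iw'},\,0). \tag{4.5}$$
For $g\in i\mathbb R$ with $|g|\le|\tau_0|/8$, Lemma 4 shows that $Y\mapsto e^{2\pi ig}\theta_{\tau/4+g}(Y)$ and $c\mapsto2\cos4\pi g$ define an equivariant homomorphism $\pi_g:B_p\to A_\eta$. On generators it is continuous in $g$ and in $p\in[0,p_0]$. At $p=0$,
$$\pi_g(K)=Z,\qquad \pi_g(E)=T\,(e^{2\pi ig}+e^{-2\pi ig}\,\bar qZ^2). \tag{4.6}$$

**Lemma 5.** *If $g\ne0$, then $\pi_g$ is onto.*

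**Proof.** For $p=0$ this is clear from (4.6). For $p>0$, take $x=-g-\frac\eta2$, $\xi=y-\frac\eta2$ and $f=\vartheta_4(2\xi)^{-1/2}$. By (2.4),
$$\theta_{\tau/4+g}(L_x^{i0})=\psi_i(\tfrac\tau4+\xi)\,f\,\Big(T\,\psi_0(\tfrac\tau4+2g+\xi)+e^{2\pi i\xi}\,T^*\,\psi_1(\tfrac\tau4+2g-\xi)\Big)f .$$
Since $|h|\neq1$ on the circle $\frac\tau4+2g+\mathbb R$, one of the two coefficients strictly dominates the other everywhere. Both elements are therefore invertible. Their ratio is $h(\frac\tau4+\xi)$, so the image contains all continuous functions of $y$. The two terms have different eigenvalues under ${\rm Ad}\,\zeta$, so each lies in the image, and hence so does $T$. $\square$

**Lemma 6.** *There is an equivariant surjection $\varpi:C^*(S^3_{\mathbf u})\to B_{p_0}$ such that $(\varpi,\varpi\nu^{-1})$ identifies $C^*(S^3_{\mathbf u})$ with a fibred product of two copies of $B_{p_0}$ over their fibres at $c_0$. Moreover,*
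$$\hat\theta_{(n+1)\tau_0/4+g}=\beta^{-n}\,\pi_g\,\varpi\,\nu^n\qquad(n\in\mathbb Z). \tag{4.7}$$

**Proof.** Multiplying the generators by a positive invertible central element preserves the homogeneous relations. We may therefore replace $r^2=1$ by $Q_0+Q_1=1$, and $\nu$ then acts on the algebra. The algebra is the fibred product of its quotients $\{Q_1\le Q_0\}$ and $\{Q_1\ge Q_0\}$, which $\nu$ exchanges.

In the first quotient, (2.8) gives $h(\frac12)\le Q_1/Q_0\le1$. The map $c\mapsto h(G)$ is a homeomorphism of $[-2,c_0]$ onto this interval, so $h(G)=Q_1/Q_0$ defines a central element $c$. Multiplying the generators by $(p_0^{-1/2}\psi_0(G)/Q_0)^{1/2}$ gives (4.4), and this procedure is reversible. Formula (4.7) follows from (4.2). $\square$

## 5. The Even Part as a Generalised Cross-Product

Let $C$ be the universal $C^*$-algebra generated by a unitary $z=e^{2\pi i\xi}$, an element $e$ and a central element $c$, with $-2\le c\le c_0$ and
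$$ze=q^2ez,\qquad e^*e=c-2\cos2\pi(\xi+\eta),\qquad ee^*=c-2\cos2\pi(\xi-\eta). \tag{5.1}$$
It does not involve $p$. Let $\hat B_p=B_p\rtimes_\alpha\mathbb Z/2$, with $\varepsilon$ implementing $\alpha$.

**Proposition 7.** *There are isomorphisms $\varrho_p:\hat B_p\to M_2(C)$ which preserve $c$. The generators on each side are obtained from those on the other by $*$-algebra operations, inverses, square roots of positive invertible elements, and smooth functions of $c$ and a unitary. These formulas depend smoothly on $p\in[0,p_0]$.*

In the proof we let $\eta$ vary in a small closed interval around its given value. Let $\mathcal O$ be the ring of complex-valued real-analytic functions of $p,\eta,c$ and $\xi\in\mathbb R/\mathbb Z$. A *unit* is an element without zeros.

A solvable linear system of constant rank with analytic coefficients has an analytic solution, namely the one of least norm. Since $\dim\mathcal I$ is constant, an analytic family of tensors which lies in $\mathcal I$ for $p>0$ is therefore an $\mathcal O$-linear combination of finitely many entries of (4.4). In particular, quadratic identities proved for $p>0$ persist at $p=0$ whenever their terms are analytic there.

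**The unitary $z$.** Put $x_0=\frac{\tau_0}6-\frac\eta2$, $L=L_{x_0}$ and $D=\Delta(c,\frac{\tau_0}3)$. By (4.3), $D$ is negative and invertible. By (2.6), the relations (4.4) at $x_0$ and $-x_0-\eta$ read
$$L\sigma_3L^\dagger=L^\dagger\sigma_3L=D\sigma_3 .$$
The diagonal entries show that $L^{01}$ and $L^{10}$ are invertible, and that $L^{00}(L^{10})^{-1}$ and $L^{11}(L^{01})^{-1}$ have norm less than $1$. Set $P_j=L^{0j}-L^{1j}$ and $P'_j=L^{0j}+L^{1j}$. Then $P_0,P_1$ are invertible, and
$$P_0P_0^*=P_1P_1^*,\qquad P_0^*P'_0+P_0'^*P_0=2D,\qquad P_0^*P_1'+P_0'^*P_1=0. \tag{5.2}$$
So $s=P_0^{-1}P_1$ is unitary. We define $z=e^{2\pi i\xi}\in B_p$ by $s=h(\frac\tau4+\xi)$. Each $F\in\mathcal O$ then gives an element $F(\xi)$ of $B_p$; the dependence on $c$ is left implicit.

**Factorised generators.** For $a\in\mathbb C^4$ with zero sum, put $\langle a\rangle(w)=\prod[w+a_i]$. Given $\{i,j,k,l\}=\{1,2,3,4\}$, write $a_i,a_j=x\pm\lambda$ and $a_k,a_l=-x\pm\mu$. By (2.3),
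$$\langle a\rangle=\langle x,\lambda,\mu\rangle:=\mathbf v(\lambda)^{\mathsf T}L_x\,\mathbf v(\mu),\qquad \mathbf v=(\psi_1,-\psi_0)^{\mathsf T}.$$
Since $\mathbf v(\mu')\mathbf v(\mu)^{\mathsf T}-\mathbf v(\mu)\mathbf v(\mu')^{\mathsf T}=[\mu'\pm\mu]\,\omega$, relation (4.4) gives
$$\langle x-\eta,\lambda',\mu'\rangle\langle x,\lambda,\mu\rangle-\langle x-\eta,\lambda',\mu\rangle\langle x,\lambda,\mu'\rangle=[\mu'\pm\mu]\,[\lambda'\pm\lambda]\,\Delta(c,2x-\eta).$$
Let $a^{ij}$ be obtained from $a$ by subtracting $\eta$ from $a_i,a_j$ and adding $\eta$ to $a_k,a_l$. Put $N_{kl}(a)=(\partial_{a_k}-\partial_{a_l})\langle a\rangle$. Differentiating once in $\mu'$, and then once more in $\lambda'$, at $(\lambda',\mu')=(\lambda,\mu)$, we get
$$\langle a^{ij}\rangle N_{kl}(a)=N_{kl}(a^{ij})\langle a\rangle, \tag{5.3}$$
$$N_{ij}(a^{ij})N_{kl}(a)\in V\langle a\rangle+\Lambda_{ij}(a),\qquad \Lambda_{ij}(a)=-\vartheta_1'(0)^2\,[a_i-a_j][a_k-a_l]\,\Delta(c,a_i+a_j-\eta). \tag{5.4}$$
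Note that $\Lambda_{kl}(a^{ij})=\Lambda_{ij}(a)$, since $\Delta$ is even.

We use only points $a$ which differ by a real vector from
$$a(\xi)=\big(x_0+\tfrac\tau4,\ x_0-\tfrac\tau4,\ -x_0+\tfrac\tau4+\xi,\ -x_0-\tfrac\tau4-\xi\big).$$
For these, $\langle a\rangle$, its derivatives and evaluation at $-a_i$ are analytic up to $p=0$, by (2.5) and (4.5). The $a_i$ have distinct imaginary parts modulo $\tau$. More precisely, $\vartheta_1'(0)$, $[a_1-a_3]$ and $[a_2-a_4]$ are $p^{1/4}$ times analytic functions without zeros, and the other four $[a_i-a_j]$ are $p^{-1/4}$ times such functions. With (4.3), this gives two facts.

- The form $N_{kl}(a)$ vanishes at $-a_i$ and $-a_j$, and its values at $-a_k$ and $-a_l$ are units.
- $\Lambda_{24}(a)$ is a unit, and $\Lambda_{14}(a(\xi))$ is a unit times $c-2\cos2\pi(\xi+\eta)$.

**The ladder operators.** Let $V\otimes\mathcal O$ act on $B_p$ by $(Y\otimes F)\cdot b=Y\,b\,F(\xi)$. This action respects the relations. Say that $b$ has *type* $a$ if $\langle a\rangle\cdot b=0$. The form $\langle a(\xi)\rangle$ is a unit times $P_0\,h(\frac\tau4+\xi)-P_1$. Hence $b$ has type $a(\xi+\delta)$ exactly when $F(\xi)b=bF(\xi+\delta)$ for all $F$. In particular $1$ has type $a=a(\xi)$. By (5.3), $N_{kl}(a)$ sends type $a$ to type $a^{ij}$. Define
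$$\mathbf E=N_{13}(a^{14})\otimes N_{23}(a),\qquad \mathbf F=N_{14}(a^{13})\otimes N_{24}(a),\qquad \mathcal E=\mathbf E\cdot1,\qquad \mathcal F=\mathbf F\cdot 1 .$$

**Lemma 8.** *For $F\in\mathcal O$,*
$$F(\xi)\,\mathcal E=\mathcal E\,F(\xi+2\eta),\qquad F(\xi)\,\mathcal F=\mathcal F\,F(\xi-2\eta),\qquad \mathcal F\mathcal E=m_1(\xi),\qquad \mathcal E\mathcal F=m_1(\xi-2\eta),$$
*where $m_1$ is a unit times $c-2\cos2\pi(\xi+\eta)$.*

**Proof.** The types of $\mathcal E$ and $\mathcal F$ are $(a^{14})^{24}=a(\xi+2\eta)$ and $(a^{13})^{23}=a(\xi-2\eta)$. This gives the first two relations. With $a'=a(\xi+2\eta)$, we then have
$$\mathcal F\mathcal E=N_{14}(a^{14})\,N_{24}(a')\,N_{13}(a^{14})\,N_{23}(a)\cdot1 .$$
Apply (5.4) to the two middle factors, and then to the two outer ones. The result is $m_1=\Lambda_{24}(a^{14})\Lambda_{14}(a)$. The product $\mathcal E\mathcal F$ traverses the same two steps, shifted by $-2\eta$, in the opposite order, and $\Lambda$ is unchanged on reversing a step. $\square$

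Define linear forms on $V\otimes V$ by ${\rm ev}_i(Y\otimes Y')=Y(-a_i-\eta)\,Y'(-a_i)$.

**Lemma 9.** *If $w\in V\otimes V\otimes\mathcal O$ and ${\rm ev}_1w={\rm ev}_2w=0$, then*
$$w\cdot1=\mathcal E\,\frac{{\rm ev}_3w}{{\rm ev}_3\mathbf E}+\mathcal F\,\frac{{\rm ev}_4w}{{\rm ev}_4\mathbf F}+F\qquad\text{for some }F\in\mathcal O .$$

**Proof.** By the first fact above, ${\rm ev}_3\mathbf E$ is a unit and the other three ${\rm ev}_i\mathbf E$ vanish. The same holds for $\mathbf F$ with index $4$ and, after permuting the indices, for $1$ and $2$. So the four forms are independent, and their common kernel has dimension $12$.

This kernel contains $\mathcal I$ and $V\otimes\langle a\rangle$, of dimensions $8$ and $4$. These meet trivially, because $Y\otimes\langle a\rangle$ has nonzero symbol for $Y\ne0$; at $p=0$ one uses both charts in (4.5). The kernel is therefore their direct sum. The first summand acts on $1$ by elements of $\mathcal O$, and the second acts by zero. $\square$

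As functions of $w$, $P_0$ is a unit times $[w+a_1][w+a_2]\psi_0(w-x_0)$, and $P_0^*$ is a unit times $[w+a_1+\eta][w+a_2+\eta]\psi_1(w-x_0-\eta)$. So Lemma 9 applies to $P_0^*\otimes Y$ and to $Y\otimes P_0$, for all $Y$. In particular,
$$P_0^*N_{23}(a)\cdot1\in\mathcal E\,\mathcal O^\times+\mathcal O,\qquad P_0^*N_{24}(a)\cdot1\in\mathcal F\,\mathcal O^\times+\mathcal O . \tag{5.5}$$

**Lemma 10.** *There is a positive unit $U_1$ such that $z$ and $e=\mathcal EU_1^{-1/2}$ satisfy (5.1), and $\mathcal F\in e^*\mathcal O$. An identity between polynomials in $e$, $e^*$ and elements of $\mathcal O$ which holds in $B_p$ for all $p,\eta$ also holds in $C$.*

**Proof.** We first prove a uniqueness statement. Suppose that a finite sum $\sum_{n\ge0}\mathcal E^nF_n+\sum_{n>0}\mathcal F^nF_{-n}$ vanishes for all $p$ and all irrational $\eta$. Apply $\pi_g$ with $g\ne0$, so that $c>2$. Then $\mathcal E$ and $\mathcal F$ become invertible, $z$ has full spectrum, and the terms have distinct eigenvalues under ${\rm Ad}\,z$. So each $F_n$ vanishes for $c>2$ and irrational $\eta$. By analyticity, $F_n=0$.

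Take adjoints in (5.5) and apply Lemma 9 to the tensors $Y\otimes P_0$. This shows that $\mathcal E^*$ and $\mathcal F^*$ lie in $\mathcal E\mathcal O+\mathcal O+\mathcal F\mathcal O$. Comparing eigenvalues of ${\rm Ad}\,z$ and using uniqueness, we get $\mathcal E^*=\mathcal FU'$ and $\mathcal F^*=\mathcal EU''$. The identity $\mathcal E^{**}=\mathcal E$ and uniqueness show that $U'$ is a unit.

By Lemma 8, $\mathcal E^*\mathcal E=U_1\,(c-2\cos2\pi(\xi+\eta))$ for a unit $U_1$, and $\mathcal E\mathcal E^*$ is the same function at $\xi-2\eta$. The unit $U_1$ is positive for $c>2$ and irrational $\eta$. It is therefore real by analyticity, and positive by connectedness. This gives (5.1).

Finally, (5.1) reduces any polynomial to the form $\sum e^nF_n+\sum e^{*n}F_{-n}$, to which uniqueness applies. $\square$

**Proof of Proposition 7.** Lemma 10 gives a homomorphism from $C$ to the even part of $B_p$. The matrix units $e_{00}=\frac12(1+\varepsilon)$ and $e_{10}=P_0|P_0|^{-1}e_{00}$ extend it to a homomorphism $\iota:M_2(C)\to\hat B_p$. We construct its inverse.

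For $Y\in V$, let $\mathsf t(Y)\in C$ be the expression for $P_0^*Y$ given by Lemma 9. Put $\mathsf t'(Y)=\mathsf t(Y^*)^*$ and $\Gamma=\mathsf t(P_0)$. By Lemma 10, (4.4) and (5.2), the following identities hold in $C$:
$$\Gamma=\Gamma^*,\qquad \mathsf t(P_1)=\Gamma s,\qquad \mathsf t(P_0')+\mathsf t(P_0')^*=2D,\qquad \mathsf t(P'_1)-\mathsf t(P_0')s=-2Ds, \tag{5.6}$$
$$\mathsf t(L_x)\,\omega\,\mathsf t'(L_{x+\eta})^{\mathsf T}=\Delta(c,2x+\eta)\,\Gamma\,\omega . \tag{5.7}$$
The third identity in (5.6) shows that $\mathsf t(P'_0)$ is invertible. By (5.7) and the computation (2.8), $\Delta(c,\frac12)\Gamma$ dominates a positive multiple of $\mathsf t(P_0')\mathsf t(P_0')^*$. Since $\Delta(c,\frac12)\ge0$ is central, $\Gamma$ is positive and invertible.

Put $\mathsf r=\Gamma^{-1/2}\mathsf t$ and $\mathsf r'=\mathsf t'\,\Gamma^{-1/2}$, and set
$$\varrho_p(Y)=\begin{pmatrix}0&\mathsf r'(Y)\\ \mathsf r(Y)&0\end{pmatrix},\qquad \varrho_p(\varepsilon)=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \varrho_p(c)=c .$$
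Relation (4.4) holds in the lower right corner by (5.7). By (5.6), the matrix with rows $(\mathsf r(P_0),\mathsf r(P_1))$ and $(\mathsf r(P'_0),\mathsf r(P_1'))$ has an invertible corner and an invertible Schur complement. Hence $\mathsf r(L_x)$ is invertible for $x$ near $x_0$. For such $x$, (5.7) implies
$$\mathsf r'(L_{x+\eta})^{\mathsf T}\,\omega\,\mathsf r(L_x)=\Delta(c,2x+\eta)\,\omega .$$
This is (4.4) at $-x-\eta$ in the upper left corner, and it extends to all $x$ by analyticity. So $\varrho_p$ is a homomorphism.

We have $\iota\varrho_p={\rm id}$, because $Ye_{00}=e_{10}\,|P_0|^{-1}P_0^*Y$. The image of $\varrho_p$ contains $e_{00}$, $\Gamma$, $e_{10}$ and all the $\mathsf t(Y)$. It therefore contains $s$ and $z$ by (5.6), and $e$ by (5.5) and Lemma 10. So $\varrho_p$ is onto. The formulas for $\varrho_p$ and $\iota$ are of the stated kind. $\square$

## 6. Rigidity of Finite Symmetries

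The algebra $B_p$ is the fixed algebra of the dual automorphism $\varepsilon\mapsto-\varepsilon$ of $\hat B_p$. Under $\varrho_p$ this becomes an involution of $M_2(C)$ which depends on $p$. The next lemma removes the dependence. Endomorphisms are unital $*$-endomorphisms, and act on tuples componentwise.

**Lemma 11.** *Let $x(p)\in\mathcal C^n$, $0\le p\le p_0$, be generating tuples of a unital $C^*$-algebra $\mathcal C$. Suppose that there is a smooth map $\Psi$, from an open subset of $\mathbb R^2\times\mathcal C^n$ to $\mathcal C^n$, such that*
$$\Psi\big(p',p,\phi(x(p))\big)=\phi(x(p'))$$
*for all $p,p'$ and all endomorphisms $\phi$. Let a finite group $H$ act on $\mathcal C^n$ by signs and adjoints, and suppose that $g\,x(p)=\alpha^p_g(x(p))$ for automorphisms $\alpha_g^p$.*

*Then there is a pointwise continuous path of automorphisms $\Gamma_p$ with $\Gamma_0={\rm id}$ and $\Gamma_p\alpha_g^p=\alpha_g^0\Gamma_p$. It fixes any constant $H$-invariant component of $x(p)$.*

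**Proof.** Let $M_p$ be the set of all tuples $\phi(x(p))$. It is $H$-invariant. The set $M=\bigcup\{p\}\times M_p$ is closed, because endomorphisms which converge on generators converge pointwise. Each map $\Psi^g(p',p,y)=g^{-1}\Psi(p',p,gy)$ sends $M_p$ into $M_{p'}$, and is the identity on $M_p$ for $p'=p$. Put
$$\mathcal V(p,y)=\frac1{|H|}\sum_g\partial_1\Psi^g(p,p,y).$$
This vector field is smooth near $M$. On $M$ it is bounded by $\sup\|\dot x\|$, and it commutes with $H$ and with all endomorphisms.

Pass from $p$ to $p+\delta$ in $|H|$ equal steps, using each $\Psi^g$ once. For $y\in M_p$, this produces a point of $M_{p+\delta}$ within $O(\delta^2)$ of $y+\delta\,\mathcal V(p,y)$, locally uniformly. For a solution of $\dot y=\mathcal V(p,y)$, the distance $d(p)$ from $y(p)$ to $M_p$ therefore satisfies, locally,
$$d(p+\delta)\le(1+A|\delta|)\,d(p)+A\delta^2$$
for some constant $A$. Iterating and letting $\delta\to0$ shows that a solution starting in $M$ stays in $M$. Since $\mathcal V$ is bounded on the closed set $M$, the solution exists on all of $[0,p_0]$.

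We obtain a flow $\Pi_{p',p}:M_p\to M_{p'}$. By uniqueness of solutions, it commutes with $H$ and with endomorphisms. Define endomorphisms by $\Gamma_p(x(p))=\Pi_{p,0}(x(0))$ and $\Gamma_p'(x(0))=\Pi_{0,p}(x(p))$. They are mutually inverse, they are continuous in $p$, and
$$\Gamma_p\alpha_g^p(x(p))=g\,\Pi_{p,0}(x(0))=\Pi_{p,0}(\alpha^0_g\,x(0))=\alpha_g^0\,\Gamma_p(x(p)).$$
For a constant invariant component of $x(p)$, the corresponding component of $\mathcal V$ vanishes on $M$. $\square$

**Theorem 12.** *There are equivariant isomorphisms $\gamma_p:\mathcal B\to B_p$ which preserve $c$, with $\gamma_0={\rm id}$, such that $\pi_g\gamma_p$ is pointwise continuous in $p\in[0,p_0]$.*

**Proof.** Take $\mathcal C=M_2(C)$ and $x(p)=\varrho_p(E,K,\varepsilon,c)$. Let $H$ be generated by $\alpha$, $\kappa$ and the dual automorphism. Let $\Psi$ be the composite of the formulas of Proposition 7, taken in one direction at $p$ and in the other at $p'$.

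Each operation in these formulas extends smoothly to a norm neighbourhood of its arguments. For inverses and square roots, use the holomorphic functional calculus. For a smooth function of $c$ and a unitary $z$, extend it periodically in $c$ and expand it as $\sum F_{mn}(p)e^{imc/N}z^n$. Then substitute the real part of $c$ and the unitary polar part of $z$. The derivatives of the monomials grow polynomially in $m,n$, while the coefficients decay rapidly.

So Lemma 11 applies, and $\varrho_p^{-1}\Gamma_p^{-1}\varrho_0:\hat B_0\to\hat B_p$ is $H$-equivariant. Let $\gamma_p$ be its restriction to the fixed algebra of the dual automorphism. Extend $\pi_g$ to the cross-products by $\alpha$. Then $\pi_g\varrho_p^{-1}$ is continuous in $p$ on generators, by Proposition 7, and the last assertion follows. $\square$

## 7. The Heegaard Splitting and the Structure of the Covering

Let $g\ne0$ and $c=2\cos4\pi g$. By Lemmas 2 and 5,
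$$\pi_g\gamma_p=\beta_{g,p}\,\partial_c \tag{7.1}$$
for a surjective equivariant endomorphism $\beta_{g,p}$ of $A_\eta$, continuous in $p$. It is an automorphism. For irrational $\eta$ this follows from simplicity. For rational $\eta$, it embeds the spectrum $\mathbb T^2$ in itself as a closed subset, which is everything by invariance of domain.

**Proof of Theorem 3.** Let $\mathbf u$ be even, and put $\beta_\pm=\beta_{\pm\tau_0/8,\,p_0}$. Formula (4.7) gives two expressions for $\hat\theta_{\tau_0/8}$, with $n=0$ and $n=-1$. By Lemma 6 and Theorem 12, they yield
$$C^*(S^3_{\mathbf u})\cong\{(b,b')\in\mathcal B\oplus\mathcal B\mid \beta_-\,\partial b=\beta\beta_+\,\partial b'\}.$$
Let $p$ decrease to $0$. Then, in (4.6), let $e^{2\pi ig}$ tend to $\infty$ for the minus sign and to $0$ for the plus sign, keeping only the polar part of $\pi_g(E)$. This joins $\beta_-$ to the identity through equivariant automorphisms. It joins $\beta_+$ to the automorphism which fixes $Z=T^*\zeta$ and sends $T$ to $\bar qTZ^2=T^*\zeta^2$. The composite of the latter with $\beta$ sends $Z$ to $T^*$ and $T$ to $Z$, so it is $\Phi$.

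By Lemma 2(iii), a path of equivariant automorphisms of $A_\eta$ starting at the identity can be spread over a collar of $c=c_0$. Its endpoint therefore extends to an equivariant automorphism of $\mathcal B$ which preserves $c$. Hence $C^*(S^3_{\mathbf u})\cong\mathcal S_\eta$, equivariantly.

Now let $\mathbf u'$ be the odd parameter obtained from $\mathbf u$ by changing the signs of $u_1,u_2$. In $C^*(S^3_{\mathbf u})\rtimes_\kappa\mathbb Z/2$, the elements $x^0W$, $ix^1W$, $ix^2W$, $x^3W$ are self-adjoint, and the defining matrix for $\mathbf u'$ built from them is $UW$. It is unitary if and only if $U$ is. So the cross-products by $\kappa$ for $\mathbf u$ and $\mathbf u'$ have the same presentation, and $C^*(S^3_{\mathbf u'})$ is the subalgebra generated by the entries of $UW$. This subalgebra is $\mathcal S^-_\eta$. $\square$

Let $\mathcal D_\eta=\partial_2(\mathcal B)\subset A_\eta$. It is generated by $Z$ and the elements $Tf(Z)$, where $f$ vanishes at the two points with $Z^2=-q$.

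**Theorem 13.** *Let $\mathbf u$ be even, and identify $C^*(S^3_{\mathbf u})$ with $\mathcal S_\eta$ as above. Let $v\in i\mathbb R/\tau_0\mathbb Z$.*

*(i) If $v\notin\frac{\tau_0}4\mathbb Z$, then $\hat\theta_v$ is onto $A_\eta$, and is evaluation at a fibre with $c>2$ followed by an automorphism. Each such fibre is reached by exactly four values of $v$.*

*(ii) At the four remaining values, $\hat\theta_v$ is evaluation at one of the two fibres $c=2$, followed by an embedding. Its image is isomorphic to $\mathcal D_\eta$.*

*(iii) The kernel of $\theta$ is the sum of the two ideals $\{c<2\}$. It is $\mathcal J\oplus\mathcal J$ if $\eta$ is irrational, and it has a three-dimensional family of irreducible representations if $\eta$ is rational.*

**Proof.** Part (i) follows from (4.7) and (7.1). For $b\in\mathcal B$, continuity in $g$ and $c$ gives
$$\|\pi_0\gamma_{p_0}(b)\|=\lim_{g\to0}\|\pi_g\gamma_{p_0}(b)\|=\lim_{c\downarrow2}\|\partial_cb\|=\|\partial_2b\|,$$
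which proves (ii). The kernel of $\theta$ is the intersection of the kernels of the $\hat\theta_v$. Finally, $\Sigma^0\cap\{c<2\}$ is empty for irrational $\eta$. For rational $\eta$ it has nonempty interior, and this interior consists of cyclic strings, each carrying a circle of irreducible representations. $\square$

## 8. $K$-Theory and the Topological Moduli Space

**Theorem 14.** *Let $\mathbf u$ be even, and let $d\le\infty$ be the sum of the partial quotients of $2\eta$. Then $K_1(C^*(S^3_{\mathbf u}))=0$, and $K_0(C^*(S^3_{\mathbf u}))$ is free abelian of rank $4(d-1)$.*

**Proof.** The zero set of $m$ in the annulus $\Sigma^0$ consists of two points if $\eta$ is irrational, and of two disjoint arcs if $\eta$ is rational. Its complement $\Sigma^0_+$ therefore has $K^0=0$ and $K^1=\mathbb Z^2$, and the latter maps onto $K^1(\Sigma^0)=\mathbb Z$.

Exel's six-term sequence [6] relates $K_*(\mathcal B/\mathcal J)$ to the map $K^*(\Sigma^0_+)\to K^*(\Sigma^0)$ given by inclusion minus rotation. This map is zero, since the rotation of $\Sigma^0$ is homotopic to the identity. So $K_0(\mathcal B/\mathcal J)=\mathbb Z^3$ and $K_1(\mathcal B/\mathcal J)=\mathbb Z[K]$. By naturality under restriction to $c=c_0$, the group $K_0(\mathcal B/\mathcal J)$ maps onto $K_0(A_\eta)=\mathbb Z^2$.

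The unitary $K$ lifts to $\mathcal B$, so the index map to $K_0(\mathcal J)$ vanishes. Hence $K_1(\mathcal B)=\mathbb Z[K]$, and $K_0(\mathcal B)$ is free of rank $2d-1$ and maps onto $K_0(A_\eta)$.

In the Mayer–Vietoris sequence of (3.1), the two generators of $K_1(\mathcal B)^2$ map to a basis $[Z],[T^*]$ of $K_1(A_\eta)$. So $K_1(\mathcal S_\eta)=0$, and $K_0(\mathcal S_\eta)$ is the kernel of a surjection $K_0(\mathcal B)^2\to\mathbb Z^2$. $\square$

**Theorem 15.** *Two even spheres have isomorphic $C^*$-algebras if and only if they have the same rotation number.*

**Proof.** One direction is Theorem 3. For the other, we use the classical fact that $A_\eta$ determines $\eta\in(0,\frac12)$, whether $\eta$ is rational or not [13]. We recover $\eta$ from $\mathcal S_\eta$. By Lemma 2, $\eta$ is rational exactly when all irreducible representations are finite-dimensional.

Suppose that $\eta$ is irrational. Each string at $c=2$ contains a half orbit of the rotation. So $\mathcal D_\eta$ is the cross-product by a free minimal partial action, and is simple [7]. Thus $\mathcal S_\eta$ has infinitely many maximal ideals of infinite codimension, and all but two of them have quotient $A_\eta$. This determines $\eta$.

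Suppose that $\eta=a/b$ in lowest terms. A cyclic string carries irreducible representations of dimension $b$. Any other string carries one irreducible representation, whose dimension is its number of vertices and is at most the denominator of $2\eta$. So $b$ is the largest dimension.

If $b$ is odd, the smaller dimensions are the $n$ with $(j,n)\in\mathcal N$. The largest of them satisfies $2an\equiv\pm1\pmod b$. This determines $a$, since $0<a<b/2$.

If $b$ is even, the representations of dimension $b$ are exactly those on cyclic strings. These strings fill $\Sigma^0$ minus its inner boundary, which is equivariantly homeomorphic to $(0,1]\times\mathbb T$. So the common kernel of the smaller representations of $\mathcal S_\eta$ is $C_0(\mathbb R)\otimes A_\eta$. This ideal determines the matrix bundle of $A_\eta$ over $\mathbb T^2$ up to pull-back by a homotopy equivalence. Such an equivalence is homotopic to a homeomorphism, so the ideal determines $A_\eta$, and hence $\eta$. $\square$
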